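\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\ur}{\underline{r}}

\title[A single rank condition for generic identifiability]{A single rank condition for generic identifiability of complex tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiantini, Ottaviani, and Vannieuwenhoven showed that, apart from a short list of exceptions, a generic tensor of subgeneric rank in a space of dimension at most $15000$ has only one decomposition. Their proof combines a machine computation of matrix ranks with a study of tangential contact loci, in which a class of weakly defective Segre varieties is treated separately. We replace the geometric part by one short argument, based on the inverse function theorem and the trisecant lemma, that applies to all shapes alike. The lower ranks of the exceptional shapes are settled by hand. We do not remove the machine computation: the ranks reported by those authors are used as an input.
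\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $n_1\ge\cdots\ge n_d\ge2$. The \emph{rank} of a tensor $q\in\C^{n_1}\otimes\cdots\otimes\C^{n_d}$ is the least $r$ for which one can write
\begin{equation}\label{eq:cpd}
q=p_1+\cdots+p_r,\qquad p_i=a_i^1\otimes\cdots\otimes a_i^d .
\end{equation}
We call the shape $(n_1,\ldots,n_d)$ \emph{$r$-identifiable} if a generic tensor of the form \eqref{eq:cpd} has rank $r$ and determines its summands $p_i$ up to their order. This property is what allows the summands to be read as parameters of a model, for instance in statistics \cite{AMR}. Put
\[
\Pi=\prod_{i=1}^d n_i,\qquad \Sigma=\sum_{i=1}^d(n_i-1),\qquad
\Pi'=\prod_{i=2}^d n_i,\qquad \Sigma'=\sum_{i=2}^d(n_i-1).
\]
A rank $r$ is \emph{subgeneric} if $r(\Sigma+1)<\Pi$, and $\ur$ denotes the largest subgeneric rank.

The classical sufficient condition for uniqueness is due to Kruskal \cite{Kruskal}. For generic tensors, much larger ranks were reached by Strassen \cite{Strassen} and, using the theory of weak defectivity \cite{CC02,CC06}, in \cite{CO,BCO}. More recently, Massarenti and Mella \cite{MM} deduced $r$-identifiability from nondefectivity of the $(r+1)$st secant variety when $(r+1)(\Sigma+1)\le\Pi$. With their theorem, Taveira Blomenhofer and Casarotti \cite{TBC} obtained all $r\le\Pi/(\Sigma+1)-\Sigma-2$. None of these results reaches $\ur$ in general. To our knowledge, the only proof of the following theorem is the original, computer-assisted one.

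\begin{theorem}[Chiantini, Ottaviani, and Vannieuwenhoven \cite{COV}]\label{thm:main}
If $\Pi\le15000$ and $r\le\ur$, then $(n_1,\ldots,n_d)$ is $r$-identifiable, unless the shape and the rank occur together in the following table.
\[
\begin{array}{ccl}
\toprule
(n_1,\ldots,n_d)& r&\text{studied in}\\
\midrule
(4,4,3)&5&\text{\cite{AOP}}\\
(4,4,4)&6&\text{\cite{CO}}\\
(6,6,3)&8&\text{\cite{CMO}}\\
(n,n,2,2)&2n-1&\text{\cite{AOP}}\\
(2,2,2,2,2)&5&\text{\cite{BC}}\\
n_1>\Pi'-\Sigma'& r\ge\Pi'-\Sigma'&\text{\cite{BCO}}\\
\bottomrule
\end{array}
\]
\end{theorem}

The proof in \cite{COV} computes the ranks of two matrices for each of $75993$ shapes, and then passes from these ranks to uniqueness in two different ways. For most shapes, a monodromy argument shows that nonuniqueness would force the tangential contact locus to contain a curve through every $p_i$, which the computed ranks forbid. For $973$ shapes the contact locus does have positive dimension. There, its components are shown to be linear spaces, with the help of a result on the contact locus of a single tangent hyperplane, and a second uniqueness argument is given.

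Our observation is that the contact locus need not be described at all. Write $p_i=a_i\otimes y_i$, where $a_i$ is the first factor. It suffices to show that the $y_i$ cannot move, because the $a_i$ are then determined by linear algebra. One rank condition guarantees this for every shape, and the resulting criterion passes to smaller ranks trivially. The device of rescaling one decomposition while following the other is taken from \cite[Proposition 2.3]{COV}; see also \cite{CC06}, and compare Connelly's argument for generic global rigidity \cite{Connelly}.

\emph{The simplification concerns the deductive part of the proof only.} We use none of the lemmas or theorems of \cite{COV}, but we do use the output of its program, stated as Computation~\ref{comp} below. This is an essential input, which we have neither rerun nor been able to replace by an argument. In this respect the present paper falls short of an independent proof of Theorem~\ref{thm:main}. Sections~\ref{sec:condition} and~\ref{sec:exceptional} do not depend on the computation and need no bound on $\Pi$.

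Section~\ref{sec:condition} proves the sufficient condition. Section~\ref{sec:exceptional} deals with the shapes in the table below their exceptional ranks, which a computation at rank $\ur$ cannot cover. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:verification}, and Section~\ref{sec:conclusions} states what remains open.

\subsection*{Notational conventions}
We write $A=\C^{n_1}$ and $B=\C^{n_2}\otimes\cdots\otimes\C^{n_d}$. The nonzero rank-$1$ tensors of shape $(n_1,\ldots,n_d)$ form a smooth irreducible variety $X\subset A\otimes B$ of dimension $\Sigma+1$. Its tangent spaces are regarded as linear subspaces of $A\otimes B$, and they do not change when the point is rescaled. For $p=(p_1,\ldots,p_r)\in X^r$ we write $p_i=a_i\otimes y_i$ with $a_i\in A$ and $y_i\in B$. A property holds for a \emph{general} point if it holds on a dense Zariski open set. Statements of \cite{COV} are numbered as in the arXiv version.

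\section{A sufficient condition for all shapes}\label{sec:condition}

For $p\in X^r$, let
\[
H(p)=T_{p_1}X+\cdots+T_{p_r}X,\qquad K(p)=H(p)^\perp\subset(A\otimes B)^* .
\]
If $f\in K(p)$, then $f|_X$ has a critical point at every $p_i$, so its Hessian there is a well-defined symmetric bilinear form on $T_{p_i}X$. Let $N_i(p)\subset T_{p_i}X$ be the common kernel of these Hessians as $f$ runs through $K(p)$. It contains $p_i$, because the nonzero multiples of $p_i$ are critical points too. The condition we shall use is
\begin{equation}\tag{$C_r$}
N_i(p)\subset A\otimes y_i\quad\text{for general $p\in X^r$ and all $i$.}
\end{equation}
By symmetry it is enough to check $i=1$. Moreover, $(C_r)$ implies $(C_{r-1})$, since omitting a point enlarges $K$ and hence shrinks the remaining $N_i$.

We need one classical fact, for which see \cite[Proposition 2.6]{CC02}.

\begin{lemma}[Trisecant lemma]\label{lem:trisecant}
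Let $Y\subset\Pj\C^M$ be an irreducible projective variety that lies in no hyperplane, and let $r+\dim Y<M$. Then $r$ general points of $Y$ are linearly independent, and their span contains no other point of $Y$.
\end{lemma}

\begin{proposition}\label{prop:criterion}
If $r+\Sigma'<\Pi'$ and $(C_r)$ holds, then the shape is $r'$-identifiable for every $r'\le r$.
\end{proposition}

\begin{proof}
Both hypotheses pass to smaller ranks, so we take $r'=r$. Let $s(p)=p_1+\cdots+p_r$, and let $\sigma$ be the Zariski closure of $s(X^r)$. The differential of $s$ at $p$ has image $H(p)$. By generic smoothness, $(C_r)$, and Lemma~\ref{lem:trisecant}, there is a dense Zariski open set $\Omega\subset X^r$ on which
\begin{enumerate}
\item[(a)] $\sigma$ is smooth at $s(p)$, with tangent space $H(p)$;
\item[(b)] $N_i(p)\subset A\otimes y_i$ for all $i$;
\item[(c)] the $y_i$ are linearly independent, and every rank-$1$ tensor in their span is a multiple of one of them.
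\end{enumerate}

We claim that \emph{along a holomorphic arc $p(t)$ in $\Omega$ on which $H$ is constant, the points $[y_i(t)]\in\Pj B$ are constant.} Indeed, $K$ is constant too, and for $f\in K$ the differential of $f|_X$ vanishes at $p_i(t)$ for all $t$. Differentiating in $t$ gives $\dot p_i(t)\in N_i(p(t))\subset A\otimes y_i(t)$. The last space is the kernel of the differential of the map $X\to\Pj B$, $a\otimes y\mapsto[y]$, which proves the claim.

Consider first an arc in a fiber of the submersion $s|_\Omega$. By (a), $H$ is constant on it, and hence so are the spaces $A\otimes y_i$. Their sum is direct by (c), so the arc is constant. Thus $s|_\Omega$ is a local biholomorphism onto an open subset of $\sigma$, and $\dim\sigma=\dim X^r$. A general $q\in\sigma$ therefore lies outside $s(X^r\setminus\Omega)$, so all its decompositions with $r$ terms belong to $\Omega$. It has no shorter decomposition, as splitting a term into proportional parts would violate (c).

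Now let $q=s(p)=s(p')$, and fix $j$. Let $p'(t)$ be obtained from $p'$ by multiplying $p'_j$ by $1+t$. For small $t$, the local inverse of $s$ at $p$ gives an arc $p(t)$ in $\Omega$ with $p(0)=p$ and
\[
s(p(t))=s(p'(t))=q+tp'_j .
\]
By (a), $H(p(t))=H(p'(t))=H(p')$. The claim yields $q+tp'_j\in A\otimes\langle y_1,\ldots,y_r\rangle$ for all small $t$, so $y'_j\in\langle y_1,\ldots,y_r\rangle$. This holds for every $j$. By (c), applied to $p$ and $p'$, we may reorder $p'$ so that $[y'_i]=[y_i]$ for all $i$. Since the sum of the $A\otimes y_i$ is direct, $p'=p$.
\end{proof}

Condition $(C_r)$ can be certified at a single point. The upper bound in the next proof is that of \cite[Lemma 2.5]{COV}; what we use is its case of equality.

\begin{lemma}\label{lem:rank}
Let $\ell=\Pi-r(\Sigma+1)$. If some $p\in X^r$ satisfies
\begin{equation}\label{eq:rank}
\dim K(p)=\ell\quad\text{and}\quad
\operatorname{codim}N_1(p)=\min\{\Sigma,(\ell+1)\Sigma'\},
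\end{equation}
where the codimension is taken in $T_{p_1}X$, then $(C_r)$ holds.
\end{lemma}

\begin{proof}
We always have $\dim K\ge\ell$, so equality holds on an open set, over which $K$ is a vector bundle. Take any point of this set. The linear space $F=A\otimes y_1$ lies in $X\cup\{0\}$ and has codimension $\Sigma'$ in $T_{p_1}X$. Every $f\in K$ vanishes on $F$, so its Hessian vanishes on $F\times F$. Lying in the kernel of this Hessian thus imposes at most $\Sigma'$ linear conditions on a vector of $F$. As $p_1\in N_1\cap F$, we get
\[
\operatorname{codim}N_1\le\operatorname{codim}(N_1\cap F)\le\min\{\Sigma,\ \Sigma'+\ell\Sigma'\}.
\]
Hence \eqref{eq:rank} says that the lower semicontinuous function $\operatorname{codim}N_1$ attains its upper bound. This is an open condition, and it forces $N_1=N_1\cap F$.
\end{proof}

\begin{example}
For the shape $(8,3,3,2)$ we have $\ur=11$, $\ell=1$, $\Sigma=12$, and $\Sigma'=5$, so \eqref{eq:rank} asks for codimension $10$. This is the smallest of the shapes that required separate treatment in \cite{COV}.
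\end{example}

\section{Lower ranks of the exceptional shapes}\label{sec:exceptional}

Most of these ranks are covered by a well-known flattening argument; cf.\ \cite[Section 8]{BCO}.

\begin{lemma}\label{lem:flat}
If $r\le n_1$ and $r+\Sigma'<\Pi'$, then the shape is $r$-identifiable. The shape $(2,2,2,2,2)$ is $r$-identifiable for $r\le4$.
\end{lemma}

\begin{proof}
For general $q=\sum a_i\otimes y_i$ the $a_i$ are independent, so the map $A^*\to B$ defined by $q$ has image $\langle y_1,\ldots,y_r\rangle$, of dimension $r$. In any decomposition $q=\sum a'_j\otimes y'_j$ with at most $r$ terms, the $y'_j$ must then be a basis of this image. By Lemma~\ref{lem:trisecant} they are the $y_i$, up to order and scale, and the two decompositions agree. For $(2,2,2,2,2)$, the same argument applies with $A=(\C^2)^{\otimes2}$ and $B=(\C^2)^{\otimes3}$, since $4+3<8$.
\end{proof}

Two cases need explicit forms. Those in the first are modeled on the skew-symmetric construction behind Strassen's equations \cite{Strassen}.

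\begin{lemma}\label{lem:663}
The shape $(6,6,3)$ satisfies $(C_7)$.
\end{lemma}

\begin{proof}
Let $p_i=a_i\otimes b_i\otimes c_i$, $i=1,\ldots,7$, be general. After rescaling the factors, the only linear relations among the $a_i$ and among the $b_i$ are $\sum a_i=0$ and $\sum b_i=0$. The points $[c_i]$ are distinct and lie on no conic. For $\lambda$ in $R=\{\lambda\in\C^7:\sum\lambda_ic_i=0\}$, define linear maps $\alpha_\lambda,\beta_\lambda\colon\C^6\to\C^3$ by $\alpha_\lambda a_i=\beta_\lambda b_i=\lambda_ic_i$. For $\lambda,\mu\in R$, the trilinear form
\[
f(a,b,c)=\det(\alpha_\lambda a,\beta_\mu b,c)
\]
lies in $K(p)$, because at $p_i$ all three columns are multiples of $c_i$. The quadratic part of $f(a_1+u,b_1+v,c_1+w)$ is
\[
\det(\alpha_\lambda u-\lambda_1w,\ \beta_\mu v-\mu_1w,\ c_1).
\]

Let $(u,v,w)$ represent a vector of $N_1$, and let a bar denote reduction modulo $c_1$. The vectors $\beta_\mu v'$ span $\C^3$ as $\mu$ and $v'$ vary, so pairing with $(0,v',0)$ gives $\overline{\alpha_\lambda u}=\lambda_1\bar w$ for all $\lambda\in R$. Write $u=\sum u_ia_i$ with $u_7=0$. The last identity says that there is a linear map $\varphi\colon\C^3\to\C^3/\langle c_1\rangle$ with
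\[
\varphi(c_1)=-\bar w,\qquad \varphi(c_i)=u_i\bar c_i\quad(i\ge2).
\]
The quadratic form $\varphi(c)\wedge\bar c$ vanishes at all seven $c_i$, hence identically. The two coordinates of $\bar c$ are coprime linear forms, so $\varphi(c)=\kappa\bar c$ for a constant $\kappa$, and $u_7=0$ gives $\kappa=0$. Thus $u\in\langle a_1\rangle$ and $w\in\langle c_1\rangle$. By symmetry $v\in\langle b_1\rangle$, so $N_1=\langle p_1\rangle$.
\end{proof}

In the second case we distribute the points over two slices, as in \cite{AOP,BCO}.

\begin{lemma}\label{lem:nn22}
For $n\ge3$, the shape $(n,n,2,2)$ satisfies $(C_{2n-2})$.
\end{lemma}

\begin{proof}
Here $\ell=2n+2$. By Lemma~\ref{lem:rank}, it suffices to find $p$ with $\dim K=2n+2$ and $N_1=\langle p_1\rangle$. Put $m=n-1$. Take general rank-$1$ tensors $z_1,\ldots,z_m,z'_1,\ldots,z'_m$ of shape $(n,n,2)$, and let $p$ consist of the $z_i\otimes e_1$ and the $z'_i\otimes e_2$. If $t_1,t_2$ are the coordinates on the last factor, then $K=Gt_1\oplus G't_2$. Here $G$ is the space of trilinear forms that are singular at the $z_i$ and vanish at the $z'_i$, and $G'$ is defined with the two sets interchanged.

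Choose coordinates $\xi_j,\eta_j$ on the first two factors so that $z_i=e_i\otimes e_i\otimes c_i$. Let $w_i$ be a nonzero linear form on $\C^2$ vanishing at $c_i$. A form $\sum\xi_j\eta_kg_{jk}$, with $g_{jk}\in(\C^2)^*$, is singular at $z_i$ exactly when $g_{ii}=0$ and all $g_{ij}$ and $g_{ji}$ vanish at $c_i$. So the forms singular at every $z_i$ are
\[
g=\eta_n\sum_{i=1}^m\lambda_i\xi_iw_i+\xi_n\sum_{i=1}^m\mu_i\eta_iw_i+\xi_n\eta_nw,
\qquad\lambda,\mu\in\C^m,\quad w\in(\C^2)^*.
\]
The $m$ general points $z'_i$ impose independent conditions on this space of dimension $2m+2$, and also on its subspaces $\{\lambda=0\}$ and $\{\mu=0\}$ of dimension $m+2$. Hence $\dim G=m+2$, and each of $\lambda$ and $\mu$ maps $G$ onto $\C^m$. By symmetry $\dim G'=m+2$, so $\dim K=2n+2$.

In the affine coordinates $\xi_2,\ldots,\xi_n,\eta_2,\ldots,\eta_n,w_1,t_2$ centered at $[p_1]$, the quadratic part of $gt_1$ is $\eta_nL+\xi_nM+w(c_1)\xi_n\eta_n$, where
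\[
L=\lambda_1w_1+\sum_{i=2}^m\lambda_iw_i(c_1)\xi_i,\qquad
M=\mu_1w_1+\sum_{i=2}^m\mu_iw_i(c_1)\eta_i ,
\]
and $w_i(c_1)\ne0$ for $i\ge2$. Let $v\in N_1/\langle p_1\rangle$. Pairing $v$ with the $\xi_2$- and $\eta_2$-directions gives $\eta_n(v)=\xi_n(v)=0$. Pairing it with the $\eta_n$- and $\xi_n$-directions then gives $L(v)=0$ for all $\lambda$ and $M(v)=0$ for all $\mu$. So every coordinate of $v$ other than $t_2$ is zero.

Finally, $G'$ consists of the forms vanishing at the general point $z_1$ in a space of dimension at least $2$ that does not depend on $z_1$. A nonconstant ratio of two forms has nonzero differential at a general point, so some $g'\in G'$ has $dg'\neq0$ at $z_1$. The quadratic part of $g't_2$ is $t_2\,dg'$, which forces $t_2(v)=0$.
\end{proof}

\begin{proposition}\label{prop:exceptional}
Every shape in the table of Theorem~\ref{thm:main} is $r$-identifiable for all $r$ smaller than the ranks listed with it.
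\end{proposition}

\begin{proof}
Lemma~\ref{lem:flat} covers the last row, the shapes $(4,4,3)$, $(2,2,2,2)$, and $(2,2,2,2,2)$, and the shape $(4,4,4)$ for $r\le4$.

Kruskal's theorem \cite{Kruskal} states that a decomposition of a third-order tensor into $r$ terms is minimal and unique if $2r+2\le k_1+k_2+k_3$, where any $k_j$ of the $r$ vectors in the $j$th factor are independent. This covers $(4,4,4)$ with $r=5$.

For $(6,6,3)$, and for $(n,n,2,2)$ with $n\ge3$, combine Lemmas~\ref{lem:663} and~\ref{lem:nn22} with Proposition~\ref{prop:criterion}. Its numerical hypothesis reads $14<18$ and $3n-1<4n$, respectively.
\end{proof}

\section{Verifying the condition for the remaining shapes}\label{sec:verification}

Both numbers in \eqref{eq:rank} are given by matrix ranks. Take $p_1=e_1\otimes\cdots\otimes e_1$. Replacing one factor of $p_i$ by a standard basis vector gives a tangent vector at $p_i$. Let $T$ be a $\Pi\times r(\Sigma+1)$ matrix with $\Sigma+1$ such columns for each $i$. If $T$ has full column rank, then its left kernel is $K(p)$, with a basis $f_1,\ldots,f_\ell$. In the standard affine chart at $[p_1]$, the Hessian of $f_k$ is a $\Sigma\times\Sigma$ matrix $Q_k$ whose nonzero entries are coefficients of $f_k$. The \emph{stacked Hessian} $Q=[\,Q_1\ \cdots\ Q_\ell\,]$ has rank $\operatorname{codim}N_1(p)$. These matrices make sense over any field, and the rank of $Q$ does not depend on the basis chosen.

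The following is our only input from \cite{COV}.

\begin{computation}[{\cite[Algorithm 3.1 and Section 3.1]{COV}}]\label{comp}
Consider a shape with $\Pi\le15000$ that is not in the first column of the table, and let $r=\ur$. Then there are $r$ points over $\F_{127}$ or $\F_{8191}$ for which $T$ has full column rank and $Q$ has rank $\min\{\Sigma,(\ell+1)\Sigma'\}$.
\end{computation}

In the cited algorithm, step S5 checks the rank of $T$. Step S7a checks that $Q$ has rank $(\ell+1)\Sigma'$ when $n_1-1>\ell\Sigma'$, and step S7b checks that it has rank $\Sigma$ otherwise. Since $\Sigma=n_1-1+\Sigma'$, the value checked is the above minimum in both cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first five rows of the table, the rank listed is $\ur$. By Proposition~\ref{prop:exceptional}, we may therefore assume that the shape is not in the table. In particular $n_1\le\Pi'-\Sigma'$, so
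\[
(\Pi'-\Sigma')(\Sigma+1)=\Pi+\Sigma'(\Pi'-\Sigma'-n_1)\ge\Pi>\ur(\Sigma+1),
\]
and thus $\ur+\Sigma'<\Pi'$.

Lift the factors of the points in Computation~\ref{comp} to integer vectors, keeping $p_1=e_1\otimes\cdots\otimes e_1$. Some maximal minor $D$ of $T$ is nonzero modulo the prime in question. By Cramer's rule, the left kernel of $T$ has a basis over $\Z[1/D]$ that reduces to a basis over the finite field. The corresponding matrix $Q$ has a minor of size $\min\{\Sigma,(\ell+1)\Sigma'\}$ that is nonzero after reduction, and hence nonzero. Its rank cannot be larger, by the bound in the proof of Lemma~\ref{lem:rank}. So \eqref{eq:rank} holds over $\C$. Lemma~\ref{lem:rank} gives $(C_{\ur})$, and Proposition~\ref{prop:criterion} gives $r$-identifiability for all $r\le\ur$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The passage from matrix ranks to generic uniqueness requires only Proposition~\ref{prop:criterion} and Lemma~\ref{lem:rank}. It makes no use of weak defectivity, monodromy, or the structure of contact loci, and it treats the weakly defective shapes together with all the others.

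The bound $15000$ enters only through Computation~\ref{comp}. A direct proof of $(C_{\ur})$ for every shape outside the table would remove both the computer and the bound. It would also show that the secant varieties of subgeneric rank have the expected dimension for these shapes. This is part of the conjecture of Abo, Ottaviani, and Peterson \cite{AOP} and, as far as we know, is still open.

\end{document}
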